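# Scree exponent and localization of the normal modes of disordered random-matrix ensembles

Claude

*Autonomous unpublished manuscript*

## Abstract

The singular value decomposition (SVD) of a sample of spectra is used to measure long-range correlations without unfolding. For disordered ensembles, in which a Gaussian matrix is rescaled by a gamma variable of mean $\bar\xi$, simulations found a scree exponent that falls from the Poisson value 2 towards 1, together with a loss of the common normal-mode basis. Here we solve this problem for $M$ spectra of $N$ levels, with $M$ and $N$ large. We obtain the partial variances with their amplitudes and logarithmic factors, and prove that the exponent is $\gamma=\max(1,1/\bar\xi)$. The common basis breaks down for $\bar\xi<1$ and survives for $\bar\xi>1$. The inverse participation ratio of the leading modes is of order $1$ for $\bar\xi<1$, of order $M^{2/\bar\xi-2}$ for $1<\bar\xi<2$, and of order $1/M$ for $\bar\xi>2$, with explicit limit laws. At $\bar\xi=1$, localized and extended modes coexist.

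## 1. Introduction

The Gaussian ensembles of Random Matrix Theory (RMT) are ergodic: one long spectrum has the statistics of the whole ensemble. Many generalizations lack this property. The simplest is the disordered ensemble of Bohigas, de Carvalho and Pato [1], in which each matrix carries its own random energy scale. Its fluctuation statistics depend on whether the spectra are unfolded one by one or all together.

Normal mode analysis avoids this choice by applying SVD to a matrix whose rows are the spectra [2]. The squared singular values $\lambda_k$ form the *scree diagram*. It is observed to decay as $k^{-\gamma}$, with $\gamma=1$ for the Gaussian orthogonal ensemble (GOE) and $\gamma=2$ for Poisson levels. The GOE value agrees with the harmonic approximation of Andersen, Jackson and Pedersen [3].

Fossion and Torres-Vargas [4] applied the method to the disordered ensemble with $N=M=50$. They found $\gamma=2$ at $\bar\xi=0.5$, which they read as Poisson statistics, and smaller exponents at larger $\bar\xi$. They attributed this to a breakdown of the common basis, and proposed two measures of nonergodicity: the excess of $\gamma$ over the single-spectrum exponent, and the inverse participation ratio. Later numerical studies treated other ensembles with large sample-to-sample variations [5], and showed that $\gamma=2$ need not imply Poisson spacings [6].

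The closest rigorous work concerns the extreme eigenvalues of heavy-tailed sample covariance matrices. Heiny and Mikosch [7] treat independent entries through a diagonal approximation, an idea that we also use. Ding, Xie, Yu and Zhou [8] treat random sample weights with tail index at least 2. Neither covers level sequences, which have strongly dependent entries, a dominant trend and a total variance of order only $\log N$.

In the present work we determine the scree diagram (Theorem 1) and the leading singular vectors (Theorem 2) for every $\bar\xi>0$. The theorems recover the exponent 2 at $\bar\xi=1/2$ and turn the crossover of Ref. [4] into sharp transitions. They also show that only the second of the two proposed measures detects nonergodicity at all disorder strengths.

## 2. A disordered ensemble with a random energy scale

Let $H_G$ be an $N\times N$ GOE matrix with density proportional to $\exp(-\operatorname{tr}H_G^2/2)$. The disordered ensemble is

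$$H=\sqrt w\,H_G,\qquad w=\bar\xi/\xi,$$

where $\xi$ is independent of $H_G$ and has density $e^{-\xi}\xi^{\bar\xi-1}/\Gamma(\bar\xi)$. It is nonergodic for every finite $\bar\xi$, since $2\operatorname{tr}H^2/N^2$ tends to the random number $w$.

We allow any continuous distribution of $w>0$ with

$$\mathbb P(w>y)\sim(\kappa/y)^{\alpha},\qquad y\to\infty .$$

For gamma disorder, $\alpha=\bar\xi$ and $\kappa=\bar\xi\,\Gamma(1+\bar\xi)^{-1/\bar\xi}$. When $\alpha>1$ we put $\bar w=\mathbb Ew$, which equals $\bar\xi/(\bar\xi-1)$ in the gamma case.

We take $M$ independent realizations, labelled so that $w_1>\dots>w_M$. Throughout,

$$N\to\infty,\qquad \log M/\log N\to\tau\in(0,\infty),$$

which includes $M=N$. For random quantities, $\to$ and $\sim$ hold in probability, and $\Rightarrow$ denotes convergence in law. We write $|\cdot|$ and $|\cdot|_4$ for the Euclidean and $\ell^4$ norms, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

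We need some standard facts about the weights. Put $a_n=\kappa(M/n)^{1/\alpha}$ for $n=o(M)$. Binomial counts and truncated moments give

$$w_n=O_P(a_n),\qquad \sum_{m>n}w_m^p=O_P(na_n^p)\quad(p>\alpha),\tag{1}$$

uniformly in $n$, and

$$\#\{m:w_m>ra_n\}\sim r^{-\alpha}n\quad(n\to\infty),\qquad 
\sum_{m>n}w_m\sim\begin{cases}\bar wM,&\alpha>1,\\ \kappa M\log(M/n),&\alpha=1.\end{cases}\tag{2}$$

Let $T_1<T_2<\cdots$ be a unit-rate Poisson process on $(0,\infty)$, and let $\theta_m=T_m^{1/\alpha}$. Then [9]

$$(w_m/a_1)_m\Rightarrow(1/\theta_m)_m\quad\text{in }\ell^p,\text{ for } p\ge1,\ p>\alpha.\tag{3}$$

Next, let $x$ be the vector of ordered eigenvalues of $H_G$. Put $\mu=\mathbb Ex$, $z=x-\mu$ and $C=\mathbb Ezz^T$, and let $c_1\ge c_2\ge\cdots$ be the eigenvalues of $C$. Let $h_1<\dots<h_N$ be the zeros of the Hermite polynomial $H_N$. Writing $b_{ij}=b_i-b_j$ for any vector $b$, define the symmetric matrix $A$ by

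$$b^TAb=|b|^2+\sum_{i<j}b_{ij}^2/h_{ij}^2 .$$

It is known [3,10] that $A\psi_j=j\psi_j$, $j=1,\dots,N$, for an orthonormal basis with $\psi_1$ constant and $\psi_2=h/|h|$. These vectors are the GOE normal modes.

The following auxiliary lemma states the harmonic picture of Ref. [3] in the form we need. It is proved in the Appendix.

**Lemma 1.**

(a) *$C\le I$, and $\operatorname{Var}|Qz|^2\le4\operatorname{tr}QC$ for every orthogonal projection $Q$. Each moment of $b\cdot z$ is bounded uniformly in $N$ and in unit vectors $b$.*

(b) *For each $\epsilon>0$, $kc_k\to1$ uniformly in $k\le N^{1-\epsilon}$. Moreover, $\operatorname{tr}C\sim\log N$.*

(c) *$\|C-A^{-1}\|\to0$, $|\mu|\sim N/\sqrt2$ and $|\mu/|\mu|-\psi_2|\to0$. For fixed $j$, $\sqrt j\,\psi_j\cdot z\Rightarrow\mathcal N(0,1)$.*

If $Q$ removes the first $K$ eigenvectors of $C$, with $1\le K\le N^{1-\epsilon}$, then part (b) gives

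$$\operatorname{tr}QCQ\sim\log(N/K),\qquad\operatorname{tr}(QCQ)^2=O(1/K).\tag{4}$$

For the second estimate, use $c_j=O(1/j)$ up to $j=K\log N$, and bound the remaining sum by $O(\operatorname{tr}C/(K\log N))$. In particular, $\operatorname{tr}C^2=O(1)$.

## 3. Normal mode analysis of the sample of spectra

### 3.1. Trend and fluctuation normal modes

Put $s_m=\sqrt{w_m}$ and $D=\operatorname{diag}(s_m)$. The $M\times N$ matrix of level sequences is

$$X=s\mu^T+B=\sum_k\sigma_ku_kv_k^T,$$

where $B$ has rows $s_mz_m^T$, and the $z_m$ are independent copies of $z$, independent of the weights. The partial variances are $\lambda_k=\sigma_k^2$, and the inverse participation ratio is $I_u(k)=\sum_mu_k(m)^4$.

The first mode is the trend. Let $P_s$ and $P$ be the projections orthogonal to $s$ and to $\mu$. Since $\|B\|^2\le\|B\|_F^2=O_P(|s|^2\log N)$,

$$\rho:=\frac{\|B\|}{|s||\mu|}=O_P\big(\sqrt{\log N}/N\big).$$

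Hence $\sigma_1\sim|s||\mu|$. From $\sigma_1P_su_1=P_sBv_1$ we get $|P_su_1|=O_P(\rho)$, and likewise $|Pv_1|=O_P(\rho)$. The fluctuation part $\widetilde X=(I-u_1u_1^T)X(I-v_1v_1^T)$ has singular values $\sigma_2,\sigma_3,\dots$, and these bounds give

$$\|\widetilde X-P_sBP\|=O_P(\rho\|B\|)=O_P(|s|\log N/N).\tag{5}$$

We will use two second-moment bounds. For a deterministic orthogonal projection $Q$, put $y_m=Qz_m$, $\Sigma=QCQ$ and $L=\operatorname{tr}\Sigma$, and suppose $L\ge1$. For a set $J$ of labels, let $B_J$ and $D_J$ denote the restrictions to $J$. Independence and Lemma 1(a) give, conditionally on the weights,

$$\mathbb E\Big\|\sum_{m\in J}w_m(y_my_m^T-\Sigma)\Big\|_F^2\le5L^2\sum_{m\in J}w_m^2,\tag{6}$$

$$\mathbb E\big\|B_JQB_J^T-LD_J^2\big\|_F^2\le4L\sum_{m\in J}w_m^2+\Big(\sum_{m\in J}w_m\Big)^2\operatorname{tr}\Sigma^2.\tag{7}$$

Equation (6) controls modes shared by many spectra. Equation (7) controls modes that belong to individual spectra.

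### 3.2. The scree diagram as a fluctuation measure

**Theorem 1.** *Let $k\to\infty$ with $k\le\min(M,N)^{1-\epsilon}$ for some $\epsilon>0$. Then*

$$\lambda_k\sim\begin{cases}\kappa\,(M/k)^{1/\alpha}\log(N/k),&\alpha<1,\\[2pt] \kappa\,(M/k)\log(MN/k^2),&\alpha=1,\\[2pt] \bar w\,M/k,&\alpha>1.\end{cases}\tag{8}$$

*In particular, $\lambda_k/\lambda_{2k}\to2^\gamma$ with $\gamma=\max(1,1/\alpha)$.*

*For $\alpha<1$, the first $k$ modes belong to the $k$ widest spectra:*

$$\frac1k\sum_{j,m\le k}u_j(m)^2\to1 .$$

*For $\alpha>1$, they belong instead to the first $k$ eigenvectors $\chi_i$ of the GOE covariance $C$:*

$$\frac1k\sum_{i,j\le k}(v_j\cdot\chi_i)^2\to1 .$$

Let $t$ be the right-hand side of Eq. (8). For symmetric matrices, write $F\approx F'$ if $F-F'=R+R'$ with $R,R'$ symmetric, $\operatorname{rank}R=o_P(k)$ and $\|R'\|_F^2=o_P(kt^2)$. This relation is transitive.

**Lemma 2.** *Let $F\approx F'$ be positive semidefinite, and let $a>0$. Suppose that for every $r>0$ the number of eigenvalues of $F'$ above $rt$ is $\sim r^{-a}k$. Then the same holds for $F$, so its $k$th eigenvalue is $\sim t$. The projections onto the first $k$ eigenvectors of $F$ and $F'$ differ by $o_P(\sqrt k)$ in Frobenius norm.*

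*Proof.* Rescale so that $t=1$, and let $U(y)=(y-i)/(y+i)$. Then

$$U(F)-U(F')=2i(F+i)^{-1}(F-F')(F'+i)^{-1},$$

and the left-hand side has norm at most 2. Adding $R$ and $R'$ successively gives $\|U(F)-U(F')\|_F\le2\sqrt{\operatorname{rank}R}+2\|R'\|_F$.

Let $\varphi$ be a smooth even function that vanishes on $[0,r]$, increases on $[r,r+\delta]$, and equals 1 beyond. It has a Fourier expansion $\varphi=\sum_p\varphi_pU^p$ with $\sum_p|p\varphi_p|<\infty$. Therefore $\|\varphi(F)-\varphi(F')\|_F=o_P(\sqrt k)$.

The quantity $\|\varphi(F)\|_F^2$ lies between the eigenvalue counts at $r+\delta$ and at $r$. Letting $\delta\to0$ transfers the counts to $F$. For $r=1$, each of $\varphi(F)$ and $\varphi(F')$ is then within $O(\sqrt{\delta k})+o_P(\sqrt k)$ of the corresponding projection. ∎

*Proof of Theorem 1.* Put $\omega=\log\log N$ and $K=\lceil k/\omega\rceil=o(k)$. Let $Q$ remove the first $K$ eigenvectors of $C$. By Eq. (4),

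$$L\sim\log(N/k)\asymp\log N,\qquad\operatorname{tr}\Sigma^2=O(1/K).$$

Replacing $X$ by $BQ$ and discarding its first $K$ rows changes $XX^T$ and $X^TX$ by matrices of rank $O(K)$.

*Case $\alpha<1$.* Here $t\sim a_kL$. Apply Eq. (7) to $J=\{m>K\}$. By Eq. (1), its right-hand side is

$$O_P(Ka_K^2L)=O_P(ka_k^2L\,\omega^{2/\alpha})=o_P(kt^2).$$

Thus $XX^T\approx LD^2$. Equation (2) and Lemma 2 with $a=\alpha$ give both assertions.

*Case $\alpha>1$.* Apply Eq. (6) to the same set $J$. Since $\sum_Jw_m^2\le w_K\sum_mw_m=O_P(a_KM)$, the ratio of its right-hand side to $kt^2$ is

$$O_P\big(L^2\omega\,(k/M)^{1-1/\alpha}\big)=o_P(1).$$

Thus $X^TX\approx SC$, with $S=\sum_Jw_m\sim\bar wM$. Lemma 1(b) and Lemma 2 with $a=1$ give both assertions.

*Case $\alpha=1$.* Now $kt^2\asymp M^2L^2/k$, and both mechanisms contribute. Put

$$n=\lceil k\omega\rceil,\qquad J=\{K<m\le n\},\qquad S=\sum_{m>n}w_m\sim\kappa M\log(M/k).$$

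For the rows $m>n$, the bound in Eq. (6) is $O_P(M^2L^2/n)=o_P(kt^2)$. Hence

$$X^TX\approx G^TG,\qquad G=\begin{pmatrix}B_JQ\\ \sqrt S\,\Sigma^{1/2}\end{pmatrix}.$$

The nonzero eigenvalues of $G^TG$ are those of $GG^T$. We have $\sum_Jw_m\le nw_K=O_P(M\omega^2)$. By Eq. (7), the upper diagonal block of $GG^T$ differs from $LD_J^2$ by a matrix of squared Frobenius norm $O_P(M^2L\omega^5/k)$. The off-diagonal block has conditional mean squared norm

$$S\operatorname{tr}\Sigma^2\sum_Jw_m=O_P(M^2L\omega^3/k).$$

Both are $o_P(kt^2)$, so $GG^T\approx LD_J^2\oplus S\Sigma$. The number of eigenvalues of this direct sum above $rt$ is asymptotic to

$$\frac{\kappa ML}{rt}+\frac{S}{rt}\sim\frac kr .$$

Lemma 2 completes the proof. ∎

For gamma disorder with $\bar\xi=1/2$, Theorem 1 gives

$$\lambda_k\sim\frac2\pi\,\frac{M^2}{k^2}\,\log\frac Nk .$$

This is the exponent reported in Ref. [4], but it does not come from uncorrelated levels. The scree diagram lists the ordered squared widths of the spectra, and every exponent above 1 occurs for some $\bar\xi<1$.

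Conversely, $\gamma=1$ for all $\bar\xi\ge1$. With the single-spectrum exponent $\beta_{ps}=1$ found in Ref. [4], the proposed measure $\gamma-\beta_{ps}$ therefore vanishes on a whole range of nonergodic ensembles.

### 3.3. Inverse participation ratio and breakdown of the common basis

We now consider individual fluctuation modes. Singular vectors are understood up to sign, and $g_1,g_2,\dots$ denote independent standard Gaussians, independent of the $T_m$.

**Theorem 2.** *Fix $k\ge2$.*

(i) *Let $\alpha<1$, and let $\eta$ be the unique root of $\sum_m(\theta_m-\eta)^{-1}=0$ in $(\theta_{k-1},\theta_k)$. Then*

$$\frac{\lambda_k}{\kappa M^{1/\alpha}\log N}\Rightarrow\frac1\eta,\qquad I_u(k)\Rightarrow\frac{\sum_m\theta_m^2(\theta_m-\eta)^{-4}}{\big[\sum_m\theta_m(\theta_m-\eta)^{-2}\big]^2}\in(0,1).$$

*The projection of $v_k$ onto any subspace of dimension $N^{o(1)}$, chosen independently of the sample, tends to zero.*

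(ii) *Let $\alpha=1$. The numbers $\lambda_2,\lambda_3,\dots$, divided by $\kappa M\log N$, converge in finite-dimensional law to the decreasing rearrangement of*

$$\{\tau/j:j\ge1,\ j\ne2\}\cup\{1/T_m:m\ge1\}.$$

*A mode with limit $\tau/j$ has $|v_k-\psi_j|\to0$ and $I_u(k)\to0$. A mode with limit $1/T_m$ has $I_u(k)\to1$.*

(iii) *Let $\alpha>1$, and put $j_2=1$ and $j_k=k$ for $k\ge3$. Then $\lambda_k\sim\bar wM/j_k$ and $|v_k-\psi_{j_k}|\to0$. Furthermore,*

$$\begin{aligned}
M^{2-2/\alpha}I_u(k)&\Rightarrow(\kappa/\bar w)^2\sum_mg_m^4/\theta_m^2,&&1<\alpha<2,\\
(M/\log M)\,I_u(k)&\to3(\kappa/\bar w)^2,&&\alpha=2,\\
M\,I_u(k)&\to3\,\mathbb Ew^2/\bar w^2,&&\alpha>2.
\end{aligned}$$

*Proof.* Use Eqs. (6) and (7) with $Q=P$, so that $\Sigma=PCP$ and $L\sim\log N$. By Lemma 1(c),

$$\Big\|\Sigma-\sum_{j\ne2}\psi_j\psi_j^T/j\Big\|\to0.\tag{9}$$

The dilation mode $\psi_2$ is missing because the trend absorbs it. With $\hat s=s/|s|$, a direct second-moment calculation also gives

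$$|B^T\hat s|^2=O_P\Big(\log N\sum_mw_m^2/|s|^2\Big).\tag{10}$$

(i) Here $|s|^2=O_P(a_1)$. Equations (5) and (7) give

$$\big\|\widetilde X\widetilde X^T/\log N-P_sD^2P_s\big\|=o_P(a_1).$$

By Eq. (3) with $p=1$ and the Skorokhod representation, we may assume that $s/\sqrt{a_1}$ converges almost surely in $\ell^2$. Then $P_sD^2P_s/a_1$ converges in operator norm to the compression of $\operatorname{diag}(1/\theta_m)$ to the orthogonal complement of $(\theta_m^{-1/2})_m$.

An eigenvector $u$ of this compact operator, with eigenvalue $1/\eta$, satisfies

$$(\theta_m^{-1}-\eta^{-1})u(m)=c\,\theta_m^{-1/2}$$

for some constant $c$. If $c=0$, then $u$ is a coordinate vector, which violates orthogonality. Hence $u(m)\propto\theta_m^{1/2}/(\theta_m-\eta)$, and orthogonality becomes $\sum_m(\theta_m-\eta)^{-1}=0$.

This sum is positive on $(0,\theta_1)$ and increases from $-\infty$ to $\infty$ between consecutive poles. So there is exactly one simple eigenvalue for each gap. Norm convergence now gives convergence of $\lambda_k$, and of $u_k$ in $\ell^2$, and hence of $I_u(k)$.

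Finally, let $\Pi$ project onto an independent subspace of dimension $d=N^{o(1)}$. Conditionally on $\Pi$ and the weights,

$$\mathbb E\|BP\Pi\|_F^2\le|s|^2\sum_{j\le d}c_j=|s|^2\,o(\log N).$$

Since $\sigma_k\Pi v_k=\Pi\widetilde X^Tu_k$, Eq. (5) shows that $|\Pi v_k|\to0$.

(ii) Now $a_1=\kappa M$, $|s|^2\sim\kappa M\log M$, and the quantity in Eq. (10) is $O_P(M)$. Put $e_m=y_m/\sqrt{\log N}$. For fixed $n$, Eqs. (1), (2), (5) and (6) give, in operator norm,

$$\frac{\widetilde X^T\widetilde X}{a_1\log N}=\sum_{m\le n}\frac{w_m}{a_1}e_me_m^T+\tau\Sigma+O_P(n^{-1/2})+o_P(1).$$

By Lemma 1(a) and $\operatorname{tr}C^2=O(1)$, we have $e_m\cdot e_{m'}\to\delta_{mm'}$ and $|\Sigma e_m|\to0$. The two main terms therefore act on asymptotically orthogonal subspaces.

Let $N\to\infty$ and then $n\to\infty$. Equations (3) and (9) give the stated eigenvalues. These are almost surely distinct, so $v_k$ approaches the corresponding $\psi_j$ or $e_m$.

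By Eqs. (5) and (10), uniformly in $m$,

$$u_k(m)=(w_m\log N/\lambda_k)^{1/2}\,e_m\cdot v_k+o_P(1).$$

If $v_k$ approaches $e_m$, then $u_k(m)^2\to1$. If it approaches $\psi_j$, then $u_k(m)\to0$ for each fixed $m$. The components with $m>n$ are then uniformly small for large $n$, because $\sum_{m>n}(w_m/a_1)^2|e_m|^4=O_P(1/n)$. Hence $I_u(k)\le\max_mu_k(m)^2\to0$.

(iii) We have $\sum_mw_m^2/|s|^4\le w_1/|s|^2=O_P(M^{1/\alpha-1})$. Equations (5), (6) and (10) therefore give, for some $c>0$,

$$\big\|\widetilde X^T\widetilde X/|s|^2-\Sigma\big\|=O_P(N^{-c}).$$

Let $\phi$ be the $(k-1)$th eigenvector of the deterministic matrix $\Sigma$. By Eq. (9), its eigenvalue is isolated and $|\phi-\psi_{j_k}|\to0$. It follows that $\lambda_k\sim|s|^2/j_k$ and $|v_k-\phi|=O_P(N^{-c})$.

To pass to the $\ell^4$ norm, write

$$\sigma_ku_k=B\phi+B(v_k-\phi)+(\mu\cdot v_k)s.$$

The second term has $\ell^4$ norm at most

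$$|v_k-\phi|\Big(\sum_mw_m^2|z_m|^4\Big)^{1/4}=O_P\big(N^{-c}\sqrt{\log N}\big)|s|_4 .$$

For the third term, take the scalar product of $\sigma_ku_k=Xv_k$ with $\hat s$, and use $u_k\perp u_1$:

$$|s|\,|\mu\cdot v_k|\le\sigma_k|\hat s\cdot u_k|+|B^T\hat s|=o_P(|s|).$$

Both terms are thus $o_P(|s|_4)$ in $\ell^4$, and

$$I_u(k)=\frac{\sum_mw_m^2G_m^4+o_P\big(\sum_mw_m^2\big)}{(1+o_P(1))\,\bar w^2M^2},\qquad G_m=\sqrt{j_k}\,\phi\cdot z_m .$$

The $G_m$ are independent of each other and of the weights. By Lemma 1, they converge to standard Gaussians together with all their moments.

For $1<\alpha<2$, apply Eq. (3) with $p=2$. For $\alpha\ge2$ we have $w_1^2/\sum_mw_m^2\to0$, so Chebyshev's inequality gives $\sum_mw_m^2G_m^4\sim3\sum_mw_m^2$. The last sum is asymptotic to $M\,\mathbb Ew^2$ if $\alpha>2$. If $\alpha=2$, it is asymptotic to $\kappa^2M\log M$, by Eq. (2) applied to $w^2$. ∎

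Theorem 2 gives a precise meaning to the breakdown of the common basis. For $\bar\xi>1$, two independent samples yield the same leading fluctuation modes. For $\bar\xi<1$, they yield asymptotically orthogonal ones.

For gamma disorder with $\bar\xi>2$,

$$M\,I_u(k)\to3\,\frac{\bar\xi-1}{\bar\xi-2},$$

which exceeds the Gaussian value 3 at every finite $\bar\xi$. The inverse participation ratio thus detects nonergodicity even where the scree exponent cannot.

### 3.4. Rescaling

The anomalous exponents disappear if each spectrum is divided by its Euclidean norm before the SVD. This operation cancels $s_m$ exactly. Since $|x|^2$ has a $\chi^2$ law with $N(N+1)/2$ degrees of freedom, all $M$ GOE spectra have norm $(1+o_P(1))N/\sqrt2$. The normalized matrix therefore has the singular values of a pure GOE sample, multiplied by $(1+o_P(1))\sqrt2/N$.

The proof of the case $\alpha>1$ in Theorem 1 applies also to $w\equiv1$. In the range of that theorem, the normalized sample thus satisfies

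$$\lambda_k\sim\frac{2M}{N^2k}\qquad\text{for every }\bar\xi>0 .$$

In this model, an exponent above 1 is entirely an effect of the random energy scale.

## 4. Conclusions

We determined the scree diagram and the leading normal modes of disordered random-matrix ensembles. For gamma disorder the results are as follows.

| Disorder | Exponent $\gamma$ | $I_u(k)$, fixed $k\ge2$ | Common basis |
|---|---|---|---|
| $\bar\xi<1$ | $1/\bar\xi$ | random, of order 1 | lost |
| $\bar\xi=1$ | 1 | tends to 0 or to 1 | partly kept |
| $1<\bar\xi<2$ | 1 | random, of order $M^{2/\bar\xi-2}$ | kept |
| $\bar\xi=2$ | 1 | $\sim3\log M/(2M)$ | kept |
| $\bar\xi>2$ | 1 | $\sim3(\bar\xi-1)/[(\bar\xi-2)M]$ | kept |

Nonergodicity, delocalization of the modes and loss of the common basis are therefore governed by different thresholds. A Poisson or steeper scree diagram can arise from spectra that are each exactly a rescaled GOE spectrum.

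The results are asymptotic and give no error bars at $N=M=50$. The end of the scree diagram, $k=\min(M,N)^{1-o(1)}$, and the limit law of $I_u(k)$ for growing $k$ are not covered.

## Appendix. Proof of Lemma 1

On $x_1<\dots<x_N$, the GOE density is proportional to $e^{-V}$, where $V=|x|^2/2-\sum_{i<j}\log(x_j-x_i)$. Its Hessian satisfies

$$y^TV''(x)y=|y|^2+\sum_{i<j}y_{ij}^2/x_{ij}^2 .$$

The Brascamp–Lieb inequality [11] states that $\operatorname{Var}f\le\mathbb E[\nabla f^T(V'')^{-1}\nabla f]$. Since $V''\ge I$, it implies the Poincaré inequality with constant 1, and hence part (a).

**Known estimates.** Put $\hat\imath=\min(i,N+1-i)$ and $d_i=N^{-1/6}\hat\imath^{-1/3}$. Let $q_i$ be the $i/N$ quantile of the semicircle law on $[-\sqrt{2N},\sqrt{2N}]$. We use the following results.

1. The Hermite zeros satisfy $h_{i+1}-h_i\asymp d_i$ and $|h_i-q_i|=O(d_i)$, by the uniform asymptotics of Ref. [12].
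2. For all $\delta,p>0$ and large $N$, the bounds $|x_i-q_i|\le N^\delta d_i$ hold for all $i$ with probability at least $1-N^{-p}$ [13].
3. If $i/N$ stays away from 0 and 1, then $(x_i-q_i)\sqrt{(2N-q_i^2)/\log N}\Rightarrow\mathcal N(0,1)$ [14].
4. $\operatorname{Var}x_i=O(d_i^2\log N)$ uniformly for $\sqrt N\le\hat\imath\le N/4$ [15, Theorem 3].

Assume $\epsilon<1/4$ and put $\Lambda=N^{\epsilon/100}$. By items 1 and 2, we may work on the event that $|x_i-h_i|\le\Lambda d_i$ for all $i$. Its complement contributes negligibly below, since all integrands have polynomially bounded second moments.

Call a pair $i,j$ *near* if $|i-j|\le\Lambda^2$, and *far* otherwise. From $d_p\ge d_i(1+|p-i|)^{-1/3}$ we get $|h_{ij}|\gtrsim|i-j|^{2/3}\max(d_i,d_j)$. Consequently:

- $x_{ij}=(1+o(1))h_{ij}$ uniformly for far pairs;
- $|x_{ij}|=O(\Lambda^3d_i)$ for near pairs;
- $\sum_{j\ne i}h_{ij}^{-2}=O(d_i^{-2})$.

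**An algebraic inequality.** For every vector $b$,

$$2\sum_{i<j}b_{ij}^2/h_{ij}^4\le|(A-I)b|^2\le|Ab|^2.\tag{11}$$

To see this, expand $\sum_i\big(\sum_{j\ne i}b_{ij}/h_{ij}^2\big)^2$. The squared terms give the left-hand side. For a triple $\{i,j,l\}$, let $\beta$ be the second divided difference of $b$ at the nodes $h_i,h_j,h_l$. Then $b_{ij}/h_{ij}=p-\beta h_l$ and cyclically, with a common constant $p$. By Lagrange interpolation, the cross terms of this triple sum to

$$2\sum_{\rm cyc}\frac{(p-\beta h_j)(p-\beta h_l)}{h_{ij}h_{il}}=2\beta^2\ge0 .$$

**Edge cutoff.** Given $k\le N^{1-\epsilon}$, put $n_0=\lfloor k/\Lambda\rfloor$ if $k>N^{1/4}$, and $n_0=0$ otherwise. Call $b$ *admissible* if $b_i=0$ whenever $\hat\imath\le n_0$. This imposes $2n_0=o(k)$ linear conditions.

Let $\vartheta=\max\{d_i^2:\hat\imath\ge n_0-4\Lambda^2\}$. In both cases $k\vartheta=O(\Lambda N^{-\epsilon/3})$, so $\Lambda^6k\vartheta\to0$.

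**Upper bound on $c_k$.** The Cauchy–Schwarz inequality, applied to $y\cdot Ab=y\cdot b+\sum_{i<j}y_{ij}b_{ij}/h_{ij}^2$, gives

$$(Ab)^TV''(x)^{-1}Ab\le|b|^2+\sum_{i<j}b_{ij}^2x_{ij}^2/h_{ij}^4 .$$

Take expectations, and use Eq. (11) for the near pairs. For admissible $b$, the Brascamp–Lieb inequality yields

$$(Ab)^TC(Ab)\le(1+o(1))\,b^TAb+O(\Lambda^6\vartheta)|Ab|^2.\tag{12}$$

Require also that $b$ be orthogonal to $\psi_1,\dots,\psi_{k-1-2n_0}$. There are then at most $k-1$ conditions in total, and the min–max principle gives $c_k\le(1+o(1))/k$. With $n_0=0$, Eq. (12) also gives $C\le A^{-1}+o(1)I$.

**Lower bound on $c_k$.** The admissible vectors in the span of $\psi_1,\dots,\psi_{k+2n_0}$ form a space of dimension at least $k$. Let $b$ be a unit vector in this space. Let $f$ be the piecewise linear function with $f(h_i)=b_i$, constant outside $[h_1,h_N]$. Define

$$\Phi_i=f(x_i),\qquad\Delta=\Phi\cdot\nabla V-\operatorname{div}\Phi .$$

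Integration by parts gives, for smooth test functions $\varphi$,

$$\mathbb E[\Delta\varphi]=\mathbb E[\Phi\cdot\nabla\varphi],\qquad\mathbb E\Delta^2=\mathbb E\Big[\Phi^TV''\Phi+\sum_if'(x_i)^2\Big].\tag{13}$$

There are no boundary terms, because the density vanishes at collisions while $\Phi_{ij}/x_{ij}$ stays bounded. The identities extend from smooth $f$ to piecewise linear $f$ by approximation.

Let $\nu_i$ be the largest absolute slope of $f$ on the cells $[h_p,h_{p+1}]$ with $|p-i|\le3\Lambda^2$. By Eq. (11) and admissibility,

$$\sum_i\nu_i^2=O(\Lambda^2\vartheta k^2).$$

Each $x_i$ lies within $\Lambda^2$ cells of $h_i$. Hence $|f'(x_i)|\le\nu_i$ and $|\Phi_i-b_i|\le\Lambda d_i\nu_i$, and $|\Phi_{ij}/x_{ij}|\le\nu_i$ for near pairs.

It follows that $|\Phi-b|^2=O(\Lambda^4\vartheta^2k^2)=o(1)$. The near pairs and the terms $f'(x_i)^2$ contribute $O(\Lambda^4\vartheta k^2)=o(k)$ to Eq. (13). For far pairs we may replace $x_{ij}$ by $h_{ij}$, and then $\Phi$ by $b$, since

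$$\sum_{i<j}\frac{(\Phi-b)_{ij}^2}{h_{ij}^2}=O\Big(\Lambda^2\sum_i\nu_i^2\Big)=o(k).$$

Thus $\mathbb E\Delta^2\le(1+o(1))k$, while $\mathbb E[\Delta\,b\cdot z]=\mathbb E[b\cdot\Phi]=1+o(1)$. The Cauchy–Schwarz inequality gives $b^TCb\ge(1-o(1))/k$, uniformly in $b$ and $k$. The min–max principle now proves the first assertion of part (b).

**The trace.** Each $x_i$ has a log-concave law, and weak convergence of log-concave laws to a Gaussian implies convergence of variances. Item 3 therefore gives $\operatorname{Var}x_i\sim\log N/(2N-q_i^2)$, uniformly for $\hat\imath\ge\delta N$.

By item 4, the indices with $\sqrt N\le\hat\imath<\delta N$ contribute $O(\delta^{1/3}\log N)$ to the trace. By item 2, those with $\hat\imath<\sqrt N$ contribute $o(1)$. Letting $\delta\to0$, we obtain

$$\frac{\operatorname{tr}C}{\log N}\to\int_{-1}^1\frac{(2/\pi)\sqrt{1-y^2}}{2(1-y^2)}\,dy=1 .$$

**Part (c).** Taking $b=\psi_j$ and $k=j$ in the two bounds shows that $\psi_j^TC\psi_j\to1/j$ for fixed $j$. For a suitable $\delta_N\to0$, the matrix $A^{-1}+\delta_NI-C$ is positive semidefinite. Its first $J$ diagonal entries in the basis $\psi_j$ tend to zero, and its remaining block has norm at most $1/J+\delta_N$. Letting $J\to\infty$ gives $\|C-A^{-1}\|\to0$.

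The assertions on $\mu$ follow from $|h|^2=N(N-1)/2$ and $|\mu-h|^2=O(\Lambda^2\sum_id_i^2)=O(\Lambda^2)$.

Finally, put $Z=\psi_j\cdot z$. The estimates above give

$$\mathbb E(\Delta-jZ)^2\le j-2j+j+o(1)=o(1).$$

Equation (13) then yields $j\,\mathbb E[Z\varphi(Z)]-\mathbb E\varphi'(Z)\to0$ for smooth bounded $\varphi$ with bounded derivative. This is Stein's characterization of the Gaussian limit, which agrees with Johansson's central limit theorem [16]. ∎
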